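\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\graph}{graph}

\title[Reflections and asymptotically constant graphs]{A reflection inequality for convex surfaces and asymptotically constant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghomi and Howard that a $\C^2$ closed convex surface, punctured at an umbilic, may be mapped onto an asymptotically constant graph so that principal directions are preserved. The mapping is given by one explicit formula. Its image is a graph because of an inequality for its Gauss map, which follows from the triangle inequality after a reflection in a plane.
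\end{abstract}

\maketitle

\section{Introduction}

Carath\'{e}odory's conjecture is the statement that a sufficiently smooth closed convex surface in $\R^3$ must have two or more \emph{umbilics}, that is, points at which the two principal curvatures coincide. Ghomi and Howard \cite{GH} turned this into a question about functions on the plane, by sending one umbilic to infinity. Our purpose is to give a simpler proof of their result. Following \cite{GH}, we call a $\C^1$ function $f\colon\R^2\to\R$ \emph{asymptotically constant} if
$$
f(u)\to const.\qquad\text{and}\qquad \|u\|\,\|\nabla f(u)\|\to0
$$
as $\|u\|\to\infty$, uniformly in the direction of $u$. A \emph{closed convex surface} is the boundary of a convex body. A diffeomorphism $F$ between surfaces \emph{preserves principal directions} if a tangent vector $X$ is principal precisely when $dF(X)$ is principal.

\begin{thm}[{Ghomi--Howard \cite[Theorem 1.1]{GH}}]\label{thm:main}
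Let $p$ be an umbilic of a $\C^2$ closed convex surface $M\subset\R^3$. Then there is a diffeomorphism, preserving principal directions, from $M\setminus\{p\}$ onto the graph of an asymptotically constant $\C^2$ function $f\colon\R^2\to\R$. In particular, the umbilics of $\graph(f)$ correspond bijectively to those of $M$ other than $p$.
\end{thm}

The diffeomorphism can be written down at once. Let $n$ be the outward unit normal of $M$. Similarities preserve principal directions, so we may assume that
\begin{equation}\label{eq:position}
p=0,\qquad n(p)=e:=(0,0,1),\qquad\text{and}\qquad \|q\|\leq1\ \text{ for all } q\in M.
\end{equation}
We will show that the required mapping is then
\begin{equation}\label{eq:F}
F:=\frac{x}{\|x\|^2},\qquad\text{where}\qquad x(q):=q+n(q)-e.
\end{equation}
Thus we take the outer parallel surface of $M$ at distance one, and invert it about the point which lies over $p$. The main observation is that the unit normal $N$ of $F$ satisfies
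$$
\|N(q)-e\|\leq\|q\|.
$$
So $F$ has no vertical tangent planes, which quickly implies that its image is a graph.

The idea of combining parallel surfaces with inversion is due to Ghomi and Howard. Their proof has three parts \cite[Lemmas 2.1--2.3]{GH}. A study of circles, followed by estimates in polar coordinates, shows that a neighborhood of a positively curved umbilic inverts to an asymptotically constant graph. Blaschke's rolling theorem, a parallel surface, and a preliminary inversion are used to make $M$ positively curved and $\C^1$-close to a sphere. Finally, a transversality argument for nearly round surfaces extends the local graph to an entire one. The inequality above replaces the study of circles, the entire second part, and the perturbation argument in the third. The decay at infinity is also read off from $N$, in a few lines which apply to flat umbilics as well. Apart from calculus, we need only that the plane has no nontrivial connected coverings. The proof is in Section \ref{sec:proof}, and a few examples follow in Section \ref{sec:examples}.

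The analytic case of Carath\'{e}odory's conjecture goes back to Hamburger \cite{hamburger}; see \cite{GH} for the later history. Bates \cite{bates} inverted an umbilic free graph to obtain a weak counterexample, and Ando, Fujiyama, and Umehara \cite{AFU} studied the regularity of such inversions. In the opposite direction, Chen and Shi \cite{CS} and Chen, Gan, and Shi \cite{CGS} used Taylor expansions to study the asymptotic flatness of a smooth hypersurface inverted about an umbilic. Recently Alp\"{o}ge, crediting J.-P. Smith, announced a $\C^\infty$ counterexample to the conjecture; see Ando and Umehara \cite{AU}, who give a simpler construction. We know of no earlier proof of Theorem \ref{thm:main} other than the original one. As for our tools, the computation in Lemma \ref{lem:principal} is classical, and the angle between $N$ and $e$ is the conformal angle familiar from the theory of M\"{o}bius energies \cite{KS}. We bound it by the reflection argument which solves Heron's shortest path problem.

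\section{Reflections and the Gauss Map:\\ Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume \eqref{eq:position}, and let $x$ and $F$ be given by \eqref{eq:F}. We usually omit the argument $q$. Wherever $x\neq0$, let $R$ be the linear reflection which reverses $x$, and let $N$ be the image of $n$ under it:
\begin{equation}\label{eq:N}
Rv:=v-2\frac{\langle v,x\rangle}{\|x\|^2}\,x,\qquad\qquad N:=Rn=n-2\langle n,x\rangle F.
\end{equation}
We need three facts about the unit vector $N$. The first is the inequality mentioned above.

\begin{lem}\label{lem:reflection}
For every $q\in M\setminus\{p\}$ we have $x\neq0$ and $\|N-e\|\leq\|q\|$.
\end{lem}
\begin{proof}
Set $a:=-e$ and $b:=x-n=q-e$. Since the tangent planes at $q$ and $p$ support $M$, we have $\langle q,n\rangle\geq0\geq\langle q,e\rangle$. As $q\neq0$, it follows that
$$
\|a-x\|=\|q+n\|>1=\|a\|,\qquad\quad \|b\|=\|q-e\|>1=\|b-x\|.
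$$
So $a$ is closer to $0$ than to $x$, while $b$ is closer to $x$ than to $0$. Hence $x\neq0$, and the segment $ab$ meets the plane $H$ of points equidistant from $0$ and $x$, at some point $m$. The reflection in $H$ is $v\mapsto R(v-x)$. It fixes $m$ and sends $b$ to $b':=-N$. Therefore
\[
\|N-e\|=\|a-b'\|\leq\|a-m\|+\|m-b'\|=\|a-m\|+\|m-b\|=\|q\|.\qedhere
\]
\end{proof}

In particular $F$ and $N$ are defined on all of $M\setminus\{p\}$, and they are $\C^1$ because $n$ is. Next we differentiate them. Recall that a nonzero tangent vector $X$ of $M$ is principal if $dn(X)=kX$, where the principal curvature $k$ is nonnegative by convexity.

\begin{lem}\label{lem:principal}
$F$ is an immersion with unit normal $N$. Furthermore, a nonzero tangent vector $X$ of $M\setminus\{p\}$ is principal if and only if $dN(X)$ is a multiple of $dF(X)$.
\end{lem}
\begin{proof}
Let $X_1$, $X_2$ be an orthonormal basis of $T_qM$ with $dn(X_i)=k_iX_i$. Then $dx(X_i)=(1+k_i)X_i$. The differential of $v\mapsto v/\|v\|^2$ at $x$ is $R/\|x\|^2$, so
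$$
dF(X_i)=\frac{1+k_i}{\|x\|^2}\,RX_i.
$$
These two vectors are independent and orthogonal to $Rn=N$, which proves the first claim. Differentiating the last expression in \eqref{eq:N}, and using $\langle n,dx(X_i)\rangle=0$, we obtain
$$
dN(X_i)=k_iRX_i-2\langle n,x\rangle\,dF(X_i)=\lambda_i\,dF(X_i),\qquad
\lambda_i:=\frac{k_i\|x\|^2}{1+k_i}-2\langle n,x\rangle.
$$
Since $\lambda_1=\lambda_2$ if and only if $k_1=k_2$, the second claim follows.
\end{proof}

The last fact describes the behavior near $p$. It is the only place where we use that $p$ is an umbilic.

\begin{lem}\label{lem:decay}
As $q\to p$, the height $\langle F,e\rangle$ has a finite limit, and $\|F\|\,\|N-e\|\to0$.
\end{lem}
\begin{proof}
Let $k\geq0$ be the principal curvature at $p$. Near $p$, the surface $M$ is the graph of a $\C^2$ function whose value and gradient vanish at the origin, and whose Hessian there is $-k$ times the identity. Taylor's theorem, for this function and for its gradient, gives
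$$
\langle q,e\rangle=-\frac k2\|q\|^2+o(\|q\|^2),\qquad\quad n-e=kq+o(\|q\|).
$$
So $x=(1+k)q+o(\|q\|)$, and $n-e=cx+o(\|x\|)$, where $c:=k/(1+k)$. Since $\langle n-e,e\rangle=-\|n-e\|^2/2$, we also have
$$
\langle x,e\rangle=\langle q,e\rangle-\frac{\|n-e\|^2}{2}=-\frac{k(1+k)}{2}\|q\|^2+o(\|q\|^2)=-\frac c2\|x\|^2+o(\|x\|^2).
$$
Thus $\langle F,e\rangle\to-c/2$. Consequently $\langle F,n\rangle=\langle F,e\rangle+\langle F,n-e\rangle\to c/2$, and
$$
N-e=(n-e)-2\langle F,n\rangle\,x=cx-cx+o(\|x\|)=o(\|x\|).
$$
This proves the second claim, because $\|F\|=1/\|x\|$.
\end{proof}

It remains to project $F$ into the horizontal plane.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi\colon\R^3\to\R^2$ be the projection along $e$, and set $G:=\pi\circ F$. By Lemma \ref{lem:reflection} and \eqref{eq:position},
\begin{equation}\label{eq:half}
\langle N,e\rangle=1-\frac12\|N-e\|^2\geq\frac12.
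\end{equation}
So, by Lemma \ref{lem:principal}, $e$ is nowhere tangent to the immersion $F$, and $G$ is a local $\C^1$ diffeomorphism. As $q\to p$ we have $\|F\|=1/\|x\|\to\infty$, while $\langle F,e\rangle$ stays bounded by Lemma \ref{lem:decay}. Hence $\|G\|\to\infty$, and since $M$ is compact, $G\colon M\setminus\{p\}\to\R^2$ is proper. A proper local homeomorphism from a connected surface to $\R^2$ is a covering map, and therefore is a homeomorphism onto $\R^2$; see, e.g., \cite{ho}. Thus $G$ is a diffeomorphism, and $F$ maps $M\setminus\{p\}$ diffeomorphically onto the graph of the $\C^1$ function
$$
f:=\langle F,e\rangle\circ G^{-1}\colon\R^2\to\R.
$$
Since $N$ is normal to this graph,
\begin{equation}\label{eq:gradient}
\nabla f=-\frac{\pi(N)}{\langle N,e\rangle}\circ G^{-1}.
\end{equation}
The right hand side is $\C^1$, so $f$ is $\C^2$. The Gauss map of $\graph(f)$ is $N\circ F^{-1}$, so Lemma \ref{lem:principal} says that $F$ preserves principal directions. It then also matches the umbilics, which are the points where all directions are principal.

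Finally let $u=G(q)$. Since $\pi(N)=\pi(N-e)$, it follows from \eqref{eq:half} and \eqref{eq:gradient} that
$$
f(u)=\langle F(q),e\rangle\qquad\text{and}\qquad\|u\|\,\|\nabla f(u)\|\leq2\,\|F(q)\|\,\|N(q)-e\|.
$$
Outside any neighborhood of $p$ the map $G$ is bounded, so $q$ lies in that neighborhood whenever $\|u\|$ is large enough. Hence $f$ is asymptotically constant by Lemma \ref{lem:decay}.
\end{proof}

\begin{note}\label{note:more}
The proof gives a little more than was stated. If $M$ is scaled so that $\|q\|\leq\epsilon\leq1$ on $M$, then $\|\nabla f\|\leq2\epsilon$ everywhere, by Lemma \ref{lem:reflection}, \eqref{eq:half}, and \eqref{eq:gradient}. If $M$ is $\C^\ell$, $2\leq\ell\leq\infty$, then $F$ is $\C^{\ell-1}$, like the diffeomorphism constructed in \cite{GH}, and $f$ is $\C^\ell$ by \eqref{eq:gradient}. The same argument also applies to closed convex hypersurfaces of any dimension, at a point where all principal curvatures agree.
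\end{note}

\begin{note}
Theorem \ref{thm:main} is accompanied in \cite[Theorems 1.2 and 1.3]{GH} by two integral formulas, which are logically independent of it. For completeness we indicate their derivation, by the method of \cite{GH}. Let $X$, $Y\in\R^2$ be unit vectors, let $Z$ be the rotation of $X$ by a right angle counterclockwise, and let subscripts denote directional derivatives. Set $W:=\sqrt{1+\|\nabla f\|^2}$. The normal curvature of $\graph(f)$ over $X$ is $\kappa(X):=f_{XX}/((1+f_X^2)W)$. Write $\kappa'(X)$ for its derivative with respect to the angle of $X$, and put $L(t):=\int_0^t\log(1+s^2)\,ds$. Then
\begin{gather*}
\big(\kappa(X)-\kappa(Y)\big)(1+f_X^2)(1+f_Y^2)W=\big(f_X(1+f_Y^2)\big)_X-\big(f_Y(1+f_X^2)\big)_Y,\\
\kappa'(X)(1+f_X^2)W=2f_{XZ}-\frac{2f_Xf_Zf_{XX}}{1+f_X^2}=\big(f_Z(2-L'(f_X))\big)_X+\big(L(f_X)\big)_Z.
\end{gather*}
If $f$ is asymptotically constant, the right hand sides are divergences of vector fields of size $o(1/\|u\|)$. So the integrals of the left hand sides over the disk $\|u\|\leq r$ tend to zero as $r\to\infty$, and these are the two formulas. The first vector field is the one used in \cite{GH}. We have changed the second, since the field in the arXiv version of \cite{GH} yields the weight $\sqrt{1+f_X^2}$ rather than the stated weight $1+f_X^2$.
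\end{note}

\section{Examples}\label{sec:examples}

\subsection{}
If $M$ is a sphere of radius $\rho$, then $x=(1+\rho)(n-e)$. So $R$ interchanges $n$ and $e$, and $N\equiv e$. Here $f\equiv-1/(2+2\rho)$, and $F$ is a stereographic projection followed by a similarity.

\subsection{}
Let $M$ be a smooth convex surface shaped like a coin, with two flat horizontal faces at distance $h$ from each other. Let $p$ be the center of the top face, which is a flat umbilic, and let $q$ be a point of the bottom face with $\|\pi(q)\|=s$. Then $n=-e$ and $x=(\pi(q),-h-2)$, so
$$
\langle N,e\rangle=\frac{(h+2)^2-s^2}{(h+2)^2+s^2},\qquad\quad\|N-e\|^2=\frac{4s^2}{(h+2)^2+s^2}.
$$
Since $\|q\|^2=s^2+h^2$, taking $h=s^2\to0$ gives $\|N-e\|/\|q\|\to1$. Thus the constant in Lemma \ref{lem:reflection} is sharp. On the other hand, suppose that we drop the bound on $\|q\|$ in \eqref{eq:position}, and take $s>h+2$. Then $\langle N,e\rangle$ is negative at $q$ and positive near $p$, so $F$ has a vertical tangent plane. Hence some restriction on the size of $M$ is needed for \eqref{eq:F} to work.

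\subsection{}
Ando and Umehara \cite[Section 2]{AU} construct a $\C^\infty$ closed convex surface with exactly one umbilic. Applied to that surface, Theorem \ref{thm:main} and Note \ref{note:more} yield asymptotically constant $\C^\infty$ functions, with gradient as small as desired, whose graphs have no umbilics.

\end{document}
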